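\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\n}{\mathsf{n}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\err}{\operatorname{err}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Norm inflation for NLS below $L^2$]{Norm inflation in all negative Sobolev spaces for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

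\begin{document}

\begin{abstract}
We study which Schr\"odinger equations on $\R^{d_1}\times\T^{d_2}$ with polynomial nonlinearity exhibit norm inflation in $H^s$ for every $s<0$. We give a complete answer on every domain other than the circle. On the circle the answer is complete apart from two explicit families, which contain no monomial and no Hamiltonian nonlinearity. The new ill-posed equations include $u^2$ on $\T^2$ and $u^3$, $u\bar u^2$, $u^4$ on $\T$. We also find the exact negative threshold for $u^2$ on $\R\times\T$ and for all nonlinearities in three dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z=\R^{d_1}\times\T^{d_2}$ and $d=d_1+d_2\ge1$, where $\T=\R/2\pi\Z$ carries the normalized measure. This article concerns the initial value problem
\begin{equation}\label{NLS}
i\p_tu+\Delta u=F(u),\qquad u(0)=\phi,\qquad (t,x)\in[0,T]\times Z.
\end{equation}
Here $F$ is a complex polynomial in $u,\bar u$ of degree $p\ge2$ which vanishes to second order at the origin. The scaling exponent is $s_c=\frac d2-\frac2{p-1}$. Throughout,
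\[
a,\ \mu,\ \alpha,\ \beta,\ \ga\quad\text{are the coefficients of}\quad u^2,\ |u|^2,\ u^3,\ u\bar u^2,\ |u|^2u\quad\text{in }F.
\]

As in \cite{K19}, \emph{norm inflation} NI$_s$ means that for each $\delta>0$ there are $T\in(0,\delta)$ and an $H^\infty$ solution on $[0,T]$ with $\|\phi\|_{H^s}<\delta$ and $\|u(T)\|_{H^s}>\delta^{-1}$. It is ruled out by the \emph{a priori bound} AB$_s$: for each $R$ there are $T,C>0$ such that every $H^\infty$ solution with $\|\phi\|_{H^s}\le R$ satisfies $\|u(t)\|_{H^s}\le C$ for all $t\in[0,T]$ in its interval of existence.

Kishimoto \cite[Theorems 1.1 and 1.2]{K19} proved NI$_s$ in the following ranges.
\begin{itemize}
\item[(K1)] $s<\min\{s_c,0\}$, and also $s=s_c$ if $(d,p)=(1,3)$ or $(2,2)$.
\item[(K2)] All $s<0$, if $p=2$, $d_2\ge1$ and $\mu\ne0$, or if $Z=\T$ and $F$ contains one of $u^3\bar u$, $u^2\bar u^2$, $u\bar u^3$.
\item[(K3)] $s<-\frac14$ if $d_2=0$ and $\mu\neq0$, and $s<-1$ if $(d,p)=(1,2)$.
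\end{itemize}
Our first result enlarges these ranges for single-term nonlinearities.

\begin{thm}\label{thm:single}
Let $F=\nu u^q\bar u^{p-q}$ with $\nu\in\mathbb C\setminus\{0\}$. Then NI$_s$ holds in each of the following cases.
\begin{itemize}
\item[(i)] $Z=\T$, $(p,q)=(3,1)$, $(3,3)$ or $(4,4)$, and $s<0$.
\item[(ii)] $d_2\ge2$, $(p,q)=(2,2)$, and $s<0$.
\item[(iii)] $d=1$, $(p,q)=(3,2)$, $\Im\nu>0$, and $s<0$.
\item[(iv)] $Z=\R\times\T$, $(p,q)=(2,2)$, and $s<-\frac12$.
\end{itemize}
\end{thm}

The earlier ranges were $s\le-\frac12$ for the cubic terms and $s<-\frac16$ for $u^4$. For $u^2$ they were $s\le-1$ when $d=2$ and $s<-\frac12$ when $d=3$. Theorem \ref{thm:class} below shows that (K1), (K2) and (i)--(iii) list \emph{all} monomials for which NI$_s$ holds for every $s<0$. Theorem \ref{thm:sharp} shows that the exponent in (iv) is optimal.

Let us recall some related work. For gauge-invariant powers, norm inflation was obtained by Christ, Colliander and Tao \cite{CCT03a} through a small dispersion limit, and in \cite{CDS12,CK17} through geometric optics. The results of \cite{K19,O17} rest on the power series method of Iwabuchi and Ogawa \cite{IO15}. Well-posedness below $L^2$ for various terms without gauge invariance is proved in \cite{KPV96,CDKS01,T01,G00,L22}. Gr\"unrock \cite{G00} also observed that resonances destroy the $X^{s,b}$ estimates with $s<0$ for several periodic problems, including $u^3$ and $u\bar u^2$ on $\T$ and $u^2$ on $\T^2$. Such counterexamples do not by themselves imply ill-posedness. The equation with $u^2$ on $\T^2$ is well-posed in $L^2$ by Liu and Oh \cite{LO22}, and the range $-1<s<0$ is left open in \cite[Remark 1.6]{L22}. Theorem \ref{thm:single}(ii) closes this gap.

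We turn to general nonlinearities. On the circle a special role is played by
\begin{equation}\label{form}
F=\alpha u^3+\beta u\bar u^2+\ga|u|^2u+\mu|u|^2+au^2+P(\bar u),\qquad \deg P\le4 .
\end{equation}

\begin{defn}
The pair $(Z,F)$ is \emph{exceptional} in the following cases.
\begin{itemize}
\item[(E1)] $Z=\R$, $p\le4$ and $\Im\ga\le0$.
\item[(E2)] $d\in\{2,3\}$, $p=2$, and either $d_2=0$, or $d_2=1$ and $\mu=0$, or $d_2\ge2$ and $\mu=a=0$.
\item[(E3)] $Z=\T$, $F$ has the form \eqref{form} with $\alpha=\beta=0$, and one of the following holds:
\[
\begin{array}{ll}
\text{(a) }\ga=\mu=0;&\text{(b) }\Im\ga<0;\\
\text{(c) }\ga>0,\ 2a=\bar\mu;\qquad&\text{(d) }\ga<0,\ 2a=\bar\mu,\ P=0.
\end{array}
\]
\end{itemize}
It is \emph{undecided} if $Z=\T$, $F$ has the form \eqref{form}, and either
\begin{itemize}
\item[(U1)] $\Im\ga<0$ and $(\alpha,\beta)\ne(0,0)$, or
\item[(U2)] $\ga\in\R\setminus\{0\}$, $\alpha=\beta=0$ and $2a\ne\bar\mu$.
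\end{itemize}
\end{defn}

\begin{thm}\label{thm:class}
{\rm(i)} If $(Z,F)$ is neither exceptional nor undecided, then NI$_s$ holds for every $s<0$.

{\rm(ii)} If $(Z,F)$ is exceptional, then AB$_s$ holds for $-10^{-4}<s<0$.
\end{thm}

A nonlinearity \eqref{form} is Hamiltonian, that is, $F=\p_{\bar u}H$ with $H$ real, exactly when $\ga\in\R$, $\beta=3\bar\alpha$ and $2a=\bar\mu$. We therefore obtain the equivalence
\[
\text{NI$_s$ holds for all $s<0$}\iff(Z,F)\text{ is not exceptional}
\]
for every $F$ when $Z\ne\T$. On $\T$ it holds whenever $F$ is a monomial, is Hamiltonian, or does not contain $|u|^2u$.

The number $10^{-4}$ is not optimized. For many exceptional pairs we can reach the exact threshold.

\begin{thm}\label{thm:sharp}
Let $-\frac12<s<0$.

{\rm(i)} In case {\rm(E2)} with $\mu=0$, the problem \eqref{NLS} is locally well-posed in $H^s$, and AB$_s$ holds.

{\rm(ii)} If $Z=\T$ and $F=\ga|u|^2u+\mu|u|^2+\frac12\bar\mu u^2$ with $\ga\in\R\setminus\{0\}$, then AB$_s$ holds.
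\end{thm}

Part (i) is known on $\R^2$, $\R^3$ and $\T^2$ \cite{CDKS01,T01,G00}. Its main point is the term $u^2$ on $\R\times\T$ and $\R^2\times\T$.

\begin{rem}
(i) For $d=3$ and every $F$, NI$_s$ holds for $s<s_*$ and fails for $s_*<s<0$, where $s_*$ is as follows. It equals $0$ for non-exceptional pairs, $-\frac12$ for exceptional pairs with $\mu=0$, and $-\frac14$ for the other exceptional pairs (by (K3) and \cite{T01}). For $u^2$ on $\R\times\T$ and on $\T^2$ the thresholds are $-\frac12$ and $0$, while $s_c=-1$.

(ii) On $\T$ the term $|u|^2$ alone gives NI$_s$ for all $s<0$. In the presence of cubic terms only $s\le-\frac12$ was obtained in \cite[Theorem 1.2]{K19}, and it was suggested there that the loss is due to the method. In general it is not. By Theorem \ref{thm:sharp}(ii), for the Gross--Pitaevskii type example $(u+2\bar u+u\bar u)u$ of that paper, NI$_s$ with $s<0$ holds exactly when $s\le-\frac12$.

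(iii) A sum may also behave worse than its terms. On $\T$, both $-|u|^2u$ and $\bar u^2$ satisfy AB$_s$ for $-\frac12<s<0$ \cite{KVZ18,KPV96}, but their sum has NI$_s$ for all $s<0$. The sum $|u|^2u+\bar u^2$ is exceptional.

(iv) We do not settle (U1) and (U2), and we do not determine the exact threshold for every exceptional pair.
\end{rem}

Section \ref{sec:strategy} contains the approximation lemmas, and Section \ref{sec:NI} proves all the statements on norm inflation. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Theorem \ref{thm:class}(ii) in Section \ref{sec:AB}. We always write $\sigma=-s>0$.

\section{Strategy for proof}\label{sec:strategy}

The arguments of \cite{IO15,K19} detect a transfer from high to low frequencies. A resonant interaction for $u^p$ never lowers the frequency, so we proceed differently. We approximate the solution by finitely many waves of frequency comparable to $N$, and we look for solutions of the amplitude equations which grow by an arbitrarily large factor. Since $s<0$, waves of much higher frequency cost almost nothing in $H^s$. We use such waves to drive the others or to keep them in resonance.

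The approximation is a variant of the multiphase geometric optics in the Wiener algebra of Carles, Dumas and Sparber \cite{CDS10}. Write $x=(x',x'')\in\R^{d_1}\times\T^{d_2}$ and $\hat Z=\R^{d_1}\times\Z^{d_2}$. Let $N\to\infty$ along a sequence of integers. The parameters $A\ge1$, $\kappa>0$, $\Lambda\ge1$, $\la\in\R$ and $V\in\R^{d_1}$ may depend on $N$, while $\tau_0>0$ is fixed. Unless stated otherwise, $\Lambda=1$, $\la=0$ and $V=0$. Put
\[
D=-\Delta+\la,\qquad\|f\|_W=\|\hat f\|_{L^1}+\Lambda^{-d_1/2}\|f\|_{L^2}.
\]
Then $\|fg\|_W\lec\|f\|_W\|g\|_W$ uniformly in $\Lambda$, and $e^{itD}$ is an isometry of $W$. Set
\[
[g]=\sup_{0\le t\le\tau_0/\kappa}\Big\|\int_0^te^{-i(t-t')D}g(t')\,dt'\Big\|_W,\qquad \err(U)=[\,i\p_tU-DU-F(U)\,].
\]
In the next lemma, $F$ may have constant and linear terms if $Z=\T$.

\begin{lem}\label{lem:stab}
Let $U$ be smooth with $U(0)\in H^\infty$ and $\|U\|_W\lec A$ on $[0,\tau_0/\kappa]$, where $\kappa=A^{p-1}$.

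{\rm(i)} If $\err(U)=o(A)$, then for large $N$ the solution of $i\p_tu-Du=F(u)$, $u(0)=U(0)$, is smooth on $[0,\tau_0/\kappa]$, and $\sup_t\|u-U\|_W=o(A)$.

{\rm(ii)} Let $Z=\T$, $\la=0$, $p=3$, $A\to\infty$ and $A^5\lec N^2$. Suppose that $\err(U)=O(1)$ and that $\hat U(t,n)=0$ for $|n|<N/2$. Then the conclusion of {\rm(i)} also holds for the equation with nonlinearity $F(u)+\nu\bar u^4$, for any fixed $\nu$.
\end{lem}

\begin{proof}
Let $w=u-U$. In (i), as long as $\|w\|_W\le A$ we have
\[
\|w(t)\|_W\le\err(U)+C\kappa\int_0^t\|w\|_W\,dt'.
\]
Gronwall's inequality and continuity give the bound. The solution stays in $H^\infty$ as long as it is bounded in $L^\infty$.

In (ii), assume $\|w\|_W\le A^{2/3}$. The part of $\bar u^4$ in which all four frequencies satisfy $|n_j|<N/2$ involves only $w$, so its norm is $\lec A^2\|w\|_W$. Write the Duhamel integral of the other part in terms of $y=e^{itD}u$. Its phase is $n^2+n_1^2+\dots+n_4^2\ge N^2/4$, while $\|y\|_W\lec A$ and $\|\p_ty\|_W\lec A^4$. An integration by parts in time bounds this integral by $CN^{-2}(A^4+\kappa^{-1}A^7)\lec1$. Hence $\|w(t)\|_W\le C+C\kappa\int_0^t\|w\|_W\,dt'$, which gives $\|w\|_W\lec1$ and closes the bootstrap.
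\end{proof}

\begin{lem}\label{lem:osc}
Let $c\in C^1([0,\tau_0];\mathcal S(Z))$ be fixed, let $n\in\hat Z$ and $\omega\in\R$ depend on $N$, and put
\begin{gather*}
g=c\big(\kappa t,\tfrac{x'-Vt}\Lambda,x''\big)e^{i(n\cdot x-\omega t)},\\
\Phi(\eta)=\big|n+(\tfrac{\eta'}\Lambda,\eta'')\big|^2+\la-\omega-\tfrac{V\cdot\eta'}\Lambda,\qquad c^*(\eta)=\sup_\tau\big(|\hat c|+|\p_\tau\hat c|\big)(\tau,\eta).
\end{gather*}
Then $\kappa[g]\lec\|\min\{1,\kappa/|\Phi|\}\,c^*\|_{L^1\cap L^2(\hat Z)}$. In particular, $[g]=o(\kappa^{-1})$ if $g$ is \emph{non-resonant}, meaning that $|\Phi(\eta)|/\kappa\to\infty$ for almost every $\eta$ with $c^*(\eta)\neq0$.
\end{lem}

\begin{proof}
At the frequency $n+(\eta'/\Lambda,\eta'')$ we have to bound $\int_0^te^{it'\Phi(\eta)}\hat c(\kappa t',\eta)\,dt'$. Estimate it directly or integrate by parts. The powers of $\Lambda$ from the change of variables cancel by the definition of $W$. The last claim follows by dominated convergence.
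\end{proof}

Most of our approximate solutions are finite sums
\begin{equation}\label{U}
U=A\sum_jb_j\big(\kappa t,\tfrac{x'-Vt}\Lambda\big)e^{i(n_j\cdot x-\omega_jt)},\qquad A\Lambda^{d_1/2}=rN^{\sigma},\qquad \frac{n_j}N\to k_j .
\end{equation}
The number $r>0$ and the Schwartz profiles $b_j(\tau,X)$ are fixed, and the $k_j$ are distinct and non-zero. Unless stated otherwise, $n_j=Nk_j$ and $\omega_j=|n_j|^2$. Define
\[
\n(\tau)^2=\sum_j|k_j|^{2s}\|b_j(\tau)\|_{L^2(\R^{d_1})}^2 .
\]

\begin{lem}\label{lem:crit}
If $u(0)=U(0)$ and $\sup_t\|u-U\|_W=o(A)$, then
\[
\lim\|u(0)\|_{H^s}=r\n(0),\qquad\liminf\|u(\tau_0/\kappa)\|_{H^s}\ge r\n(\tau_0).
\]
\end{lem}

\begin{proof}
The $j$th wave is concentrated at frequencies $n_j+O(1)$, with rapidly decaying tails. This gives the first limit. For the second, restrict to $|\xi|\ge\frac N2\min_j|k_j|$. There $u-U$ contributes $N^s\Lambda^{d_1/2}o(A)=o(1)$.
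\end{proof}

The number $r$ will always be free. So NI$_s$ follows once we can make $\n(\tau_0)/\n(0)$ arbitrarily large with $\tau_0/\kappa$ arbitrarily small.

\section{Proof of Theorems \ref{thm:single} and \ref{thm:class}(i)}\label{sec:NI}

By (K1) we may assume $s_c<0$, that is, $d=1$ and $p\le4$, or $d\in\{2,3\}$ and $p=2$. Remove the pairs covered by (K2) and the exceptional and undecided pairs. What remains, together with Theorem \ref{thm:single}(iv), falls into the seven cases below. The upper bounds on $\sigma$ are allowed by (K1).

\medskip
\underline{Case 1}: $F=au^2+\nu\bar u^2$ with $a\ne0$, and either $d_2\ge2$ and $\sigma<1$, or $Z=\R\times\T$ and $\frac12<\sigma<1$.

Take $k_1=e_{d-1}$, $k_2=e_d$ and $k_3=k_1+k_2$, as in Gr\"unrock's example \cite{G00}. Let $\kappa=A$ and $\chi(X)=Be^{-|X|^2}$, with $\chi=B$ if $d_1=0$. If $d_2\ge2$, put
\[
A=rN^\sigma,\qquad b_1=b_2=\chi,\qquad b_3=-2ia\tau\chi^2 .
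\]
If $Z=\R\times\T$, put $\Lambda=r^{-2}N^{2-2\sigma}$, $A=N/\Lambda=r^2N^{2\sigma-1}$ and
\[
b_1=\chi(X-2\tau),\quad b_2=\chi(X),\quad b_3=-2ia\chi(X-2\tau)\int_0^\tau\chi(X-2\tau')\,d\tau'.
\]
In both situations $1\ll\kappa\ll N^2$. Moreover, $i(\p_\tau+2k_j'\cdot\nabla_X)b_j$ vanishes for $j=1,2$ and equals $2ab_1b_2$ for $j=3$. The only orthogonal pair among the $k_j$ is $\{k_1,k_2\}$. Hence every other term of $U^2$, and every term of $\bar U^2$, has $|\Phi|\sim N^2$ and is non-resonant. The second derivatives of the profiles give terms of size $O(A)=o(A\kappa)$. Thus $\err(U)=o(A)$, and Lemmas \ref{lem:stab} and \ref{lem:crit} apply. Since $\n(1)/\n(0)\gec B$, we obtain NI$_s$.

\medskip
\underline{Case 2}: $Z=\R$, $p\le4$, $\Im\ga>0$, $\sigma<\frac12$.

Use one wave with $k=1$, $A=\kappa=1$, $\Lambda=r^2N^{2\sigma}$ and $V=2N$. Let $i\p_\tau b=\ga|b|^2b$ and $b(0)=Be^{-X^2}$. Then
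\[
|b(\tau,X)|^2=\frac{B^2}{e^{2X^2}-\tau/\tau_*},\qquad\tau_*=\frac1{2B^2\Im\ga}.
\]
So $\n(\tau)\to\infty$ as $\tau\uparrow\tau_*$, and $\tau_*$ is small for large $B$. Fix $\tau_0<\tau_*$. Every monomial of $F(U)$ other than $|U|^2U$ carries a factor $e^{il(Nx-N^2t)}$ with $l\ne1$. For such a term
\[
\Phi(\eta)=l(l-1)N^2+2(l-1)N\eta/\Lambda+\eta^2/\Lambda^2 ,
\]
so it is non-resonant because $1\ll\Lambda\ll N$. The remaining error comes from $\Lambda^{-2}\p_X^2b$. Hence $\err(U)=o(1)$, and NI$_s$ follows.

\medskip
\underline{Case 3}: $Z=\T$, $\sigma\le\frac16$, and the quartic part of $F$ is $\nu u^4+\nu'\bar u^4$ with $\nu\ne0$.

Let $\kappa=A^3\ll N^2$, and take the frequencies $k=-3,2,8,9$ with amplitudes $1,1,1,-12i\nu\tau$. A term of $U^4$ is non-resonant unless its four frequencies satisfy $\sum_{i<j}k_ik_j=0$. This requires entries of both signs. Let $x,y,z\in\{2,8,9\}$ denote the positive entries.
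\begin{itemize}
\item With three entries $-3$, the condition is $x=3$, which is impossible.
\item With two, it is $(x-6)(y-6)=27$, which is also impossible.
\item With one, it is $xy+yz+zx-3(x+y+z)=0$. The left side is strictly increasing in each variable, so the only solution is $(2,2,8)$, up to order.
\end{itemize}
The last solution occurs in $12$ terms, all with output $9$, and these terms cancel the time derivative of the fourth wave. All terms of $\bar U^4$ are non-resonant, and the terms of lower degree are $O(A^3)=o(A\kappa)$. Thus $\err(U)=o(A)$. Since $\n(\tau)\to\infty$, we obtain NI$_s$.

\medskip
From now on $Z=\T$ and $F$ has the form \eqref{form}. In Cases 4 and 5 we assume $\sigma<\frac12$, and $\sigma\le\frac16$ if $p=4$. We take $A=rN^\sigma$ and $\kappa=A^2$. By Lemma \ref{lem:stab} we may discard the term $\bar u^4$, provided we show $\err(U)=O(1)$. The quadratic terms contribute $O(A^2/\kappa)=O(1)$, and cubic terms with $|\Phi|\gec N^2$ contribute $O(A^3N^{-2})=O(1)$. So only the other cubic terms need attention.

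\medskip
\underline{Case 4}: $\Im\ga>0$.

Take one wave with $k=1$ and $i\dot b=\ga|b|^2b$, $b(0)=1$. The other cubic terms have $|\Phi|\gec N^2$. Since $|b|$ blows up, NI$_s$ follows.

\medskip
\underline{Case 5}: $\ga\in\R$ and $(\alpha,\beta)\ne(0,0)$.

The term $\ga|u|^2u$ shifts the time frequencies by $O(A^2)$. We first choose spatial frequencies which compensate for this shift. Fix $\Omega\in\R$ and finitely many rationals $\theta_j>1$ such that all the numbers $\theta_j$, $\theta_j^{-1}$, $\theta_j+\theta_j^{-1}$ are distinct. Choose a positive integer $Q$ with $Q\theta_j^{\pm1}\in\Z$. For integers $h\to\infty$ put
\begin{gather*}
N=Qh^2,\qquad \ell=\lfloor\Omega A^2/(2Q^2)\rfloor=o(h^2),\qquad m=h^2-h+\ell,\\
n_0=-Qm,\qquad n_j^+=Qm+Q\theta_j(m+h),\qquad n_j^-=Qm+Q\theta_j^{-1}(m-h+1),\\
n_j^*=n_0+n_j^++n_j^-,\qquad\omega_0=n_0^2,\qquad\omega_j^\pm=(n_j^\pm)^2,\qquad\omega_j^*=\omega_0+\omega_j^++\omega_j^- .
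\end{gather*}
Since $(m+h)(m-h+1)=m^2+\ell$, we have
\[
(n_j^*)^2-\omega_j^*=2\big((n_0+n_j^+)(n_0+n_j^-)-n_0^2\big)=2Q^2\ell=\Omega A^2+O(1).
\]
The limiting frequencies are
\[
k_0=-1,\qquad k_j^\pm=1+\theta_j^{\pm1},\qquad k_j^*=1+\theta_j+\theta_j^{-1}.
\]
A cubic term has $|\Phi|\gec N^2$ unless its limiting frequencies $k,k',k''$ are resonant. We list the resonances.
\begin{itemize}
\item For $\bar U^3$ there are none. For $|U|^2U$ the conjugated frequency must equal one of the other two.
\item For $U^3$ the condition is $1/k+1/k'+1/k''=0$. All positive frequencies exceed $1$, so exactly one entry, say $k$, equals $-1$. Then $(k'-1)(k''-1)=1$. This gives only the triples $\{k_0,k_j^+,k_j^-\}$.
\item For $U\bar U^2$, with $k',k''$ conjugated, the condition is $k=k''+k'^2/(k'+k'')$. When $\beta\neq0$ we use a single $\theta\ge2$. If $k'$ or $k''$ is $k^*$, then $k>k^*$, which is impossible. If $k'=k''$, then $k=\frac32k'$, which is not one of our four frequencies. Otherwise $k',k''$ are two of $k_0,k^+,k^-$, and $k=k^*$.
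\end{itemize}
Let $M$ be the sum of the squared moduli of all the amplitudes. It follows that $\err(U)=O(1)$ for every solution on $[0,\tau_0]$ of
\begin{equation}\label{ode}
\begin{aligned}
i\dot b_0&=\ga(2M-|b_0|^2)b_0+2\beta\textstyle\sum_jb_j^*\overline{b_j^+b_j^-},\\
i\dot b_j^\pm&=\ga(2M-|b_j^\pm|^2)b_j^\pm+2\beta b_j^*\overline{b_0b_j^\mp},\\
i\dot b_j^*&=\Omega b_j^*+\ga(2M-|b_j^*|^2)b_j^*+6\alpha b_0b_j^+b_j^- .
\end{aligned}
\end{equation}
This system does not involve the values of the $\theta_j$. We may therefore choose them after solving it.

\smallskip
\emph{(a) $\beta\ne0$.} Use one $\theta$ and $\Omega=8\ga$. Then $b_0=b^-=0$, $b^+=e^{-3i\ga\tau}$, $b^*=e^{-11i\ga\tau}$ solves \eqref{ode}. The linearized equations for $b_0$ and $b^-$ are
\[
i\dot b_0=4\ga b_0+2\beta e^{-8i\ga\tau}\overline{b^-},\qquad i\dot b^-=4\ga b^-+2\beta e^{-8i\ga\tau}\overline{b_0}.
\]
They have the solution $b_0=b^-=\zeta e^{(2|\beta|-4i\ga)\tau}$, where $\zeta^2=-i\beta/|\beta|$. Fix a large $\tau_0$. For small $\e$, the solution of \eqref{ode} with $b_0(0)=b^-(0)=\e\zeta$ and $b^+(0)=b^*(0)=1$ exists up to $\tau_0$ and satisfies $|b_0(\tau_0)|\ge\frac\e2e^{2|\beta|\tau_0}$. Now choose $\theta$ with $\theta^s\le\e$. Then $\n(0)\le2\e$, so $\n(\tau_0)/\n(0)\ge\frac14e^{2|\beta|\tau_0}$.

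\smallskip
\emph{(b) $\beta=\ga=0$.} Take $\theta=2$, $\Omega=0$, $b_0=b^\pm=1$ and $b^*=-6i\alpha\tau$.

\smallskip
\emph{(c) $\beta=0$, $\ga\ne0$.} Growth of $M$, or of a single $|b_j^*|$, would now destroy the resonance. We therefore move mass from one large group of small waves to another. Fix a large $L$. Use two groups of $K$ indices each, and put $\e=K^{-1/2}$, $b_0(0)=1$ and $b_j^\pm(0)=\e$. The moduli of these amplitudes are constant, and $b_0b_j^+b_j^-=\e^2e^{-i\varphi}$ with $\dot\varphi=\ga(6M-1-2\e^2)$. For $j$ in the $l$th group set
\[
b_j^*=\e\,\frac{\alpha\ga}{|\alpha\ga|}\,e^{-i\varphi}z_l,\qquad z=(z_1,z_2),\qquad z(0)=(0,L).
\]
Then $M=5+|z|^2$. With $\Omega=\ga(19+4L^2-2\e^2)$ and $c=6|\alpha/\ga|$, the system becomes
\[
i\dot z_l=\ga\big(4(L^2-|z|^2)z_l-\e^2|z_l|^2z_l+c\e\big),\qquad l=1,2.
\]
Put $z_\pm=z_1\pm z_2$. The Hamiltonian
\[
-2(L^2-|z|^2)^2-\tfrac12\e^2(|z_1|^4+|z_2|^4)+2c\e\Re z_+
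\]
is conserved, so
\[
2(L^2-|z|^2)^2\le2c\e(\Re z_+-L)+\tfrac12\e^2L^4 .
\]
Hence $z$ is global, and as $\e\to0$ we have, uniformly in time,
\begin{equation}\label{energy}
|z|^2=L^2+O(\e^{1/2}),\qquad\Re z_+\ge L-O(\e).
\end{equation}
With the real function $g=4\ga(L^2-|z|^2)$,
\[
i\dot z_+=gz_++2\ga c\e+O(\e^2),\qquad i\dot z_-=gz_-+O(\e^2).
\]
Let $\tau_0=\pi L/(2|\ga|c\e)$. On $[0,\tau_0]$ the second equation gives $|z_-|=L+O(\e)$. Since $|z_+|^2+|z_-|^2=2|z|^2$, we deduce from \eqref{energy} first that $|z_+|=L+O(\e^{1/2})$ and then that $z_+=L+O(\e^{1/4})$. Therefore
\[
\frac d{d\tau}\frac{z_-}{z_+}=\frac{2i\ga c\e}L\,\frac{z_-}{z_+}+O(\e^{5/4}).
\]
The quotient starts at $-1$, so it equals $1+O(\e^{1/4})$ at $\tau_0$. Thus $|z_1(\tau_0)|\ge L/2$ if $K$ is large.

Finally, choose distinct rationals $\theta_j\in(1,2)$ for the first group. For the second group choose distinct integers $\theta_j\ge3$ with $L\theta_j^s\le1$. Then $\n(0)^2\le6$ and $\n(\tau_0)\ge4^sL/2$. Since $L$ is arbitrary, Case 5 is complete.

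\medskip
\underline{Case 6}: $\alpha=\beta=\ga=0$ and $\mu\ne0$.

Take $A=\kappa=1$ and $U=b_0(t)+b_1(t)e^{i(Nx-N^2t)}$, where
\[
i\dot b_0=\mu|b_1|^2+F(b_0),\qquad i\dot b_1=(2ab_0+\mu\bar b_0)b_1,\qquad(b_0,b_1)(0)=(0,B).
\]
Only the harmonics $e^{il(Nx-N^2t)}$ with $l\ne0,1$ remain in the error, and they are non-resonant. In the variables $\tau=B^2t$, $b_0$ and $b_1/B$, continuous dependence shows that $b_0\to-i\mu\tau$ locally uniformly as $B\to\infty$. Hence $|b_0|$ becomes arbitrarily large in an arbitrarily short time. For fixed $B$ we have $\|U(0)\|_{H^s}\to0$ as $N\to\infty$. Lemma \ref{lem:stab}(i) now gives NI$_s$.

\medskip
Before the last case we record a change of unknown. Let $F$ have the form \eqref{form} with $\alpha=\beta=0$ and $\ga\ne0$. Put $c=\mu/(2\ga)$. Then $v=u+c$ solves
\begin{equation}\label{shift}
i\p_tv+\p_x^2v=\ga|v|^2v+a'v^2+c_1v+\tilde P(\bar v),\qquad a'=a-\ga\bar c,\quad c_1=-2ac,
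\end{equation}
where $\tilde P(\bar v)-P(\bar v-\bar c)$ is affine in $\bar v$. If $\ga\in\R$ and $2a=\bar\mu$, then $a'=0$ and $c_1\in\R$.

\medskip
\underline{Case 7}: $\alpha=\beta=0$, $\ga<0$, $2a=\bar\mu$ and $P\ne0$.

Let $\nu\bar v^m$ be the leading term of $\tilde P$, so that $2\le m\le4$.

\emph{Step 1.} A wave of very high frequency shifts the dispersion relation of the rest of the solution; this effect underlies \cite{CCT03b}. Precisely, fix $\la<c_1$ and a smooth solution $w$ on $[0,T]$ of
\begin{equation}\label{massive}
i\p_tw+\p_x^2w=\la w+\ga|w|^2w+\tilde P(\bar w).
\end{equation}
We claim that $w$ is a limit in $C([0,T];H^s)$ of smooth solutions of \eqref{shift}. Choose $b(t)$ with
\[
2\ga|b|^2=\la-c_1,\qquad i\dot b=(\ga|b|^2+2\ga\|w\|_{L^2}^2+c_1)b,
\]
and put $U=w+be^{i(Nx-N^2t)}$. The error of $U$ in \eqref{shift} is a finite sum $\sum_{l\ne0}g_l(t,x)e^{il(Nx-N^2t)}$. The $g_l$ are smooth and independent of $N$, and $g_1$ has mean zero. The phases are $\Phi(\eta)=(lN+\eta)^2-lN^2$, so all these terms are non-resonant. Lemma \ref{lem:stab}(i), applied to \eqref{shift} with $A=\kappa=1$, proves the claim.

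\emph{Step 2.} It remains to find solutions of \eqref{massive} which start close to $c$ in $H^s$ and quickly become large. Take $A=\kappa=1$, $\la=\Omega-\frac{2N^2}{m+1}$ and
\[
U=\sum_{k=0,\pm1}b_{|k|}(t)e^{i(kNx-\omega_kt)},\qquad\omega_k=\big(k^2-\tfrac2{m+1}\big)N^2 .
\]
A term of $\bar U^j$, $0\le j\le m$, with inputs $k_1,\dots,k_j$ and output $k=-\sum k_l$, has
\[
\Phi=N^2\Big(k^2+\sum k_l^2-\frac{2(j+1)}{m+1}\Big)+O(1).
\]
The integer $k^2+\sum k_l^2$ is even. So the term is non-resonant unless $j=m$ and $(k,k_1,\dots,k_m)$ is a permutation of $(1,-1,0,\dots,0)$. Hence $\err(U)=o(1)$ if
\begin{align*}
i\dot b_0&=\big(\Omega+\ga(4|b_1|^2+|b_0|^2)\big)b_0+m(m-1)\nu\bar b_1^2\bar b_0^{m-2},\\
i\dot b_1&=\big(\Omega+\ga(3|b_1|^2+2|b_0|^2)\big)b_1+m\nu\bar b_1\bar b_0^{m-1}.
\end{align*}
Put $\tau=B^2t$, $b_1(0)=B\zeta$ with $|\zeta|=1$, and $\Omega=B^2\Omega_0$, where
\[
2(\Omega_0+3\ga)+(m-1)(\Omega_0+4\ga)=0 .
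\]
As $B\to\infty$, continuous dependence gives $b_1/B\to\zeta e^{-i(\Omega_0+3\ga)\tau}$ and $b_0\to ze^{-i(\Omega_0+4\ga)\tau}$ on compact intervals of existence of
\[
i\frac{dz}{d\tau}=m(m-1)\nu\bar\zeta^2\bar z^{m-2}.
\]
Choose $z(0)\ne0$ close to $c$. Then choose $\zeta$ so that $\frac{dz}{d\tau}(0)$ is a positive multiple of $z(0)$. The solution stays on a ray, with $\frac{d}{d\tau}|z|=m(m-1)|\nu||z|^{m-2}$, so it is unbounded. Taking $B$ large and then $N$ large, we conclude as in Case 6. This completes the proof of Theorems \ref{thm:single} and \ref{thm:class}(i). \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The following lemma controls the nearly resonant interactions of $u^2$ when there is one periodic direction.

\begin{lem}\label{lem:orth}
Let $\hat Z=\R^{d-1}\times\Z$ with $d\in\{2,3\}$. Let $1\ll N_1\le N_2$ and $|c|\ll N_1^2$. Suppose that $f,g,h\ge0$, and that $f$ and $g$ are supported in $|\xi|\sim N_1$ and $|\xi|\sim N_2$, respectively. Then for every $\e>0$,
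\[
J:=\iint_{|\xi_1\cdot\xi_2-c|\le1}f(\xi_1)g(\xi_2)h(\xi_1+\xi_2)\lec N_1^{-\frac12+\e}\|f\|_2\|g\|_2\|h\|_2 .
\]
\end{lem}

\begin{proof}
Split $f$ and $g$ into finitely many narrow cones. We may then assume that the angle between any $\xi\in\operatorname{supp}f$ and any $\xi'\in\operatorname{supp}g$ lies in $[\frac\pi3,\frac{2\pi}3]$. By the Cauchy--Schwarz inequality,
\[
J^2\le\|h\|_2^2\iiint f(\xi)g(\xi')\,f(\xi+\zeta)g(\xi'+\zeta)\,d\zeta\,d\xi\,d\xi',
\]
where $\zeta$ runs over the set $S=S(\xi,\xi')\subset\hat Z$ given by
\begin{gather*}
\xi+\zeta\in\operatorname{supp}f,\qquad\xi'+\zeta\in\operatorname{supp}g,\\
|\xi\cdot(\xi'+\zeta)-c|\le1,\qquad|(\xi+\zeta)\cdot\xi'-c|\le1 .
\end{gather*}
The domain of integration is symmetric under $(\xi,\xi')\leftrightarrow(\xi+\zeta,\xi'+\zeta)$. The inequality $2xy\le x^2+y^2$ therefore gives
\begin{equation}\label{CS}
J\le\sup_{\xi,\xi'}|S|^{1/2}\,\|f\|_2\|g\|_2\|h\|_2 ,
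\end{equation}
the supremum being taken over the two supports. The set $S$ lies in two transversal slabs of thickness $O(1/N_1)$. If $d=2$, it has diameter $O(1/N_1)$, so $|S|\lec1/N_1$ and we are done.

Let $d=3$, and let $\eta,\eta'\in\R^2$ be the continuous components of $\xi,\xi'$. Localize dyadically to $\LR\eta\sim\rho$ and $\LR{\eta'}\sim\rho'$. Let $\rho_+$ and $\rho_-$ be the larger and the smaller of $\rho,\rho'$. The vectors $\xi,\xi'$ cannot both be close to the third axis, so $N_1\lec\rho_+\lec N_2$. Put $\Theta=|\det(\eta,\eta')|$.

Make a Whitney decomposition in the angle between the lines $\R\eta$ and $\R\eta'$, stopping at scale $1/\rho_-$. This gives $O(\log 2\rho_-)$ families of pairs of sectors, with bounded overlap within each family. On each pair one of the following holds:
\begin{itemize}
\item[(1)] $\Theta\gec\rho_+$ throughout;
\item[(2)] both sectors lie within an angle $O(1/\rho_-)$ of one line.
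\end{itemize}
If $\rho_-\sim1$, no decomposition is needed and (2) holds. Restrict $f$ and $g$ to one such pair. We claim that $|S|\lec1/\rho_+$.

The set $S$ lies within $O(1/N_1)$ of a segment of length $O(N_1)$ parallel to $\xi\times\xi'$. This vector has length $\sim N_1N_2$ and third component $\pm\Theta$. Hence $S$ meets $O(1+\Theta/N_2)$ of the planes $\R^2\times\{n\}$.

In case (1), each planar section has area $O(1/\Theta)$. So $|S|\lec1/\Theta+1/N_2\lec1/\rho_+$.

In case (2), $\Theta\lec\rho_+\lec N_2$, so there are $O(1)$ sections. Let $e$ be the direction of the longer of $\eta,\eta'$. The support belonging to $\rho_-$ projects into an $O(1)$ neighbourhood of $\R e$. Thus each section has width $O(1)$ across $e$. By the slab condition for the longer vector, its chords parallel to $e$ have length $O(1/\rho_+)$. This proves the claim.

Apply \eqref{CS} to each pair of sectors, and sum within each family by the Cauchy--Schwarz inequality. The remaining sums are bounded by $\sum_{\rho_+\gec N_1}\rho_+^{-1/2}(\log\rho_+)^2\lec N_1^{-1/2+\e}$.
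\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
By \cite{CDKS01,T01} we may assume $d_2\ge1$. We use the norms $\|u\|_{X^{s,b}}=\|\LR\xi^s\LR{\tau+|\xi|^2}^b\tilde u\|_{L^2}$, where $\tilde u$ is the space-time Fourier transform. If $\hat\phi$ is supported in a cube of side $R\ge1$, then
\begin{equation}\label{L4}
\|e^{it\Delta}\phi\|_{L^4([0,1]\times Z)}\lec R^{\frac14+\e}\|\phi\|_{L^2}.
\end{equation}
Indeed, on $\T^2$ and $\R\times\T$ this holds even with $R^\e$, by \cite{B93,TT01} and Galilean invariance. For $d=3$, first apply Bernstein's inequality in $x_1$, and then use Plancherel's theorem, Minkowski's inequality and the two-dimensional estimate.

For $j=1,2,3$ let $\|u_j\|_{L^2_{t,x}}=1$, with $\tilde u_j$ supported in $\LR\xi\sim N_j$ and $\LR{\tau+|\xi|^2}\sim L_j$. Assume $N_1\le N_2$, and put $N_0=\min\{N_1,N_3\}$ and $L=\max_jL_j$. Let $\mathcal T$ be $|\iint u_1u_2u_3|$ or, if $d_2=1$, $|\iint u_1u_2\bar u_3|$. We claim that
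\begin{equation}\label{tri}
\mathcal T\lec(L_1L_2L_3)^{\frac12}L^{-\e}N_0^{\frac12}N_1^{-1+4\e}.
\end{equation}

Suppose first that $L\gec N_1^2$. This is always so for the first form, whose resonance function is $|\xi_1|^2+|\xi_2|^2+|\xi_3|^2$. By orthogonality we may localize all three factors to cubes of side $O(N_0)$. Put the factor of largest modulation in $L^2$ and the other two in $L^4$. By \eqref{L4} and the transference principle, $\mathcal T\lec N_0^{1/2+2\e}(L_1L_2L_3/L)^{1/2}$, which implies \eqref{tri}.

If $L\ll N_1^2$, then $|\xi_1\cdot\xi_2|\ll N_1^2$, so $N_0\sim N_1$. Split each $u_j$ according to $\tau+|\xi|^2\in[m_j,m_j+1)$ with $m_j\in\Z$, and apply the Cauchy--Schwarz inequality in the time frequencies. Each triple of pieces is bounded by an integral as in Lemma \ref{lem:orth}, with $c=\frac12(m_3-m_1-m_2)$. Summing over the $m_j$ gives $\mathcal T\lec(L_1L_2L_3)^{1/2}N_1^{-1/2+\e}$, and \eqref{tri} follows again.

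We have either $N_3\sim N_2$ or $N_3\ll N_2\sim N_1$. Since $\sigma<\frac12$, in both cases
\[
(N_1N_2/N_3)^\sigma N_0^{\frac12}N_1^{-1+4\e}\lec N_1^{\sigma-\frac12+4\e}.
\]
For small $\e$ we can sum the dyadic pieces, using the Cauchy--Schwarz inequality when $N_2\sim N_3$. By duality,
\[
\|\bar u\bar v\|_{X^{s,-\frac12+\frac\e2}}\lec\|u\|_{X^{s,\frac12}}\|v\|_{X^{s,\frac12}},
\]
and the same estimate holds for $uv$ if $d_2=1$. The usual contraction argument in $X^{s,\frac12+\frac\e4}$ (see \cite{KPV96}) gives local well-posedness and AB$_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
By \eqref{shift}, $v=u+c$ solves the integrable cubic equation with an additional term $G(v)$ which is affine in $v$ and $\bar v$. We use the perturbation determinant of Killip, Vi\c san and Zhang. Multiplying $v$ by a constant, we may take $\ga=\pm2$. For $\kappa\ge1$ let
\[
K_\pm(q)=(\kappa\mp\p_x)^{-\frac12}q(\kappa\pm\p_x)^{-\frac12},\quad \mathcal A_\kappa(q)=\sum_{l\ge1}\frac{\iota^{l-1}}l\Re\operatorname{tr}\big\{(K_+(q)K_-(\bar q))^l\big\},
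\]
where $\iota=\pm1$ is determined by the sign of $\ga$. Up to a rescaling of the period, the following facts are proved in \cite[Section 4]{KVZ18}.
\begin{itemize}
\item The squared Hilbert--Schmidt norms of $K_\pm(q)$ are bounded by a constant times
\[
h_\kappa(q)=\sum_n\frac{\log(4+n^2/\kappa^2)}{\kappa+|n|}|\hat q(n)|^2 .
\]
\item The term $l=1$ is a quadratic form comparable to $\sum_n\frac\kappa{\kappa^2+n^2}|\hat q(n)|^2$.
\item Along smooth solutions of $i\p_tq+\p_x^2q=\ga|q|^2q$ we have $\frac d{dt}\mathcal A_\kappa(q)=0$ whenever $h_\kappa(q)$ is smaller than an absolute constant.
\end{itemize}
For a large dyadic $\kappa_0$ put
\[
\|q\|_*^2=\sum_n(\kappa_0+|n|)^{2s}|\hat q(n)|^2,\qquad\mathcal E(q)=\sum_{\kappa\ge\kappa_0\text{ dyadic}}\kappa^{1+2s}\mathcal A_\kappa(q).
\]
The constants below do not depend on $\kappa_0$. Since $-\frac12<s<0$, we have $h_\kappa(q)\lec\kappa^{-1-2s}\|q\|_*^2$ for $\kappa\ge\kappa_0$, and the quadratic part of $\mathcal E$ is comparable to $\|q\|_*^2$. The trace of a product of Hilbert--Schmidt operators is bounded by the product of their norms. So for $l\ge2$ the $2l$-linear part of $\mathcal E$ has norm at most $C^l\kappa_0^{-(1+2s)(l-1)}$ with respect to $\|\cdot\|_*$. On the ball $\|q\|_*^2\ll\kappa_0^{1+2s}$ we therefore have
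\[
\mathcal E(q)\sim\|q\|_*^2,\qquad|d\mathcal E(q)g|\lec\|q\|_*\|g\|_* .
\]
Moreover, $d\mathcal E$ annihilates the vector field of the cubic equation at smooth points of this ball. As long as $v$ stays in the ball,
\[
\tfrac d{dt}\mathcal E(v)=d\mathcal E(v)(-iG(v))\lec1+\mathcal E(v).
\]
Hence $\|v(t)\|_*\lec1+\|v(0)\|_*\lec1+\|\phi\|_{H^s}$ for $t\le1$. If $\kappa_0$ is large in terms of a bound for $\|\phi\|_{H^s}$, then $v$ does not leave the ball. This proves AB$_s$.
\end{proof}

\section{Proof of Theorem \ref{thm:class}(ii)}\label{sec:AB}

On $\R^2$ and $\R^3$, the $X^{s,b}$ bilinear estimates for all three quadratic terms hold for $-\frac14<s\le0$ and $b>\frac12$ close to $\frac12$ \cite{CDKS01,T01}. Together with Theorem \ref{thm:sharp}, this covers (E2) and (E3)(d).

It remains to treat (E1) and (E3)(a)--(c). We combine an energy estimate with bounds on frequency-dependent time intervals, a method developed for the cubic equation in \cite{KT07,CCT08,GO18}. Let $0<\sigma<10^{-4}$.

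If $Z=\T$ and $\ga\ne0$, let $v$ be as in \eqref{shift}. Otherwise let $v=u$. In either case write
\[
i\p_tv+\p_x^2v=\ga|v|^2v+G(v).
\]
On $\T$ we always have $G=a'v^2+c_1v+\tilde P(\bar v)$; in case (a) this is just $F$. Put $M(t)=\|v(t)\|_{L^2}^2$ on $\T$ and $M=0$ on $\R$. Let $\la=2\ga M(0)\ge0$ in case (E3)(c), and $\la=0$ otherwise. Set $D=-\p_x^2+\la$ and $\|f\|_{X^b}=\|e^{itD}f\|_{H^b_tL^2_x}$. No constant below depends on $\la$.

Let $P_N$ be the projection onto $N\le\LR\xi<2N$. Interpolating the $L^4$ and $L^6$ Strichartz estimates (see \cite{B93} for $\T$) with the $L^2$ identity gives
\begin{equation}\label{str}
\|f\|_{L^4_{t,x}}\lec\|f\|_{X^{0.4}},\qquad\|P_{\le N}f\|_{L^k_{t,x}}\lec N^\e\|f\|_{X^{0.46}}\quad(2\le k\le5).
\end{equation}

Consider the space-time integral of a product of $k$ functions, some of them conjugated, with a bounded multiplier in the spatial frequencies $\xi_1,\dots,\xi_k$. Put $\iota_j=-1$ for conjugated factors and $\iota_j=1$ for the others, so that $\sum\iota_j\xi_j=0$. Let
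\[
\xi_{\max}=\max_j\LR{\xi_j},\qquad\operatorname{diam}=\max_{i,j}|\xi_i-\xi_j|.
\]
We call this form \emph{admissible} if, on the support of the multiplier,
\begin{align*}
1+\operatorname{diam}&\gec\xi_{\max}^{1/2},\quad 3\le k\le5,&&\text{when }Z=\R,\\
1+\Big|\sum_j\iota_j(\xi_j^2+\la)\Big|&\gec\xi_{\max}^{1/2},\quad2\le k\le5,&&\text{when }Z=\T .
\end{align*}

\begin{lem}\label{lem:adm}
The part of an admissible form with $\xi_{\max}\sim N$ is bounded by $CN^{-0.01}\prod_j\|f_j\|_{X^{0.49}}$.
\end{lem}

\begin{proof}
We may replace each $\tilde f_j$ by its modulus. H\"older's inequality and \eqref{str} give the bound $N^\e\prod\|f_j\|_{X^{0.46}}$, so we may assume $N\gg1$. On $\T$, one of the modulations is $\gec N^{1/2}$. Raising its exponent from $0.46$ to $0.49$ gains $N^{-0.015}$.

On $\R$, some pair satisfies $|\xi_i-\xi_j|\gec N^{1/2}$. By the bilinear Strichartz estimate, the part of $f_if_j$ or $f_i\bar f_j$ with this restriction has $L^2$ norm $\lec N^{-1/4}\|f_i\|_{X^{0.51}}\|f_j\|_{X^{0.51}}$; see \cite[Section 2.2]{G00}. Put each of the other factors in $L^{2(k-2)}_{t,x}$, where $2(k-2)\le6$. This gives the bound $N^{-1/4}\prod\|f_j\|_{X^{0.51}}$. Interpolating halfway with the first bound proves the lemma.
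\end{proof}

\medskip
\underline{Decomposition of the equation}. We write
\begin{equation}\label{dec}
i\p_tv-Dv=(2\ga M-\la)v+\mathcal B+\mathcal D+\mathcal O .
\end{equation}
Here $\mathcal B=0$ on $\R$, and $\mathcal B=c_1v+\tilde P(0)+a'\hat v(0)(2v-\hat v(0))$ on $\T$, where $\hat v(0)$ is the spatial mean. Thus $\|\mathcal B\|_{H^s}\lec(1+\|v\|_{H^s})^2$. The term $\mathcal D$ is the part of $\ga(|v|^2v-2Mv)$ in which the three input frequencies and the output frequency $\xi_4$ satisfy $\operatorname{diam}\le\xi_{\max}^{1/2}$. In it all the $\LR{\xi_j}$ are comparable.

The pairing of the remainder $\mathcal O$ with a test function is a finite sum of admissible forms. On $\R$ this is clear for the part coming from $|v|^2v$. Every monomial of $G$ gives a form with $\sum\iota_j\ne0$, and then $\sum\iota_j\xi_j=0$ forces $\max|\xi_j|\le5\operatorname{diam}$. On $\T$ there are three kinds of terms.
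\begin{itemize}
\item In the cubic part, subtracting $2Mv$ removes the terms with $\xi_1=\xi_4$ or $\xi_3=\xi_4$. For the others the phase has modulus $2|\xi_4-\xi_1||\xi_4-\xi_3|\ge\operatorname{diam}$.
\item The term $a'v^2$ occurs only when $\la=0$. In $\mathcal O$ its input frequencies are non-zero, so its phase has modulus $2|\xi_1\xi_2|\gec\xi_{\max}$.
\item For $\bar v^j$ with $1\le j\le4$, all the $\iota$'s agree. Since $\la\ge0$, the phase has modulus at least $\max\xi_i^2$.
\end{itemize}
The last point is where the sign of $\ga$ in (E3)(c) is used.

\medskip
\underline{The norms}. For $y:I\to L^2$ let
\[
\|y\|_{V^2(I)}=\sup_I\|y\|_2+\sup_{t_0<\dots<t_m}\Big(\sum_j\|y(t_j)-y(t_{j-1})\|_2^2\Big)^{1/2}.
\]
For $|I|\le1$ and $0\le b<\frac12$ we have the standard bounds
\begin{equation}\label{V2}
\|1_Iy\|_{H^b_tL^2_x}\lec|I|^{\frac12-b}\|y\|_{V^2(I)},\qquad\Big\|\int_{\inf I}^tg\,dt'\Big\|_{V^2(I)}\lec\|1_Ig\|_{H^{-b}_tL^2_x}.
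\end{equation}
The first follows from $\|(1_Iy)(\cdot+h)-1_Iy\|_{L^2_{t,x}}^2\lec\min\{|h|,|I|\}\|y\|_{V^2(I)}^2$. The second follows from the first by testing against step functions.

For a smooth solution on $[0,T]$, $T\le1$, define
\[
E=\sup_{[0,T]}\|v\|_{H^s},\qquad S=\sup_N\ \sup_{I\subset[0,T],\ |I|\le N^{-10\sigma}}N^s\|e^{itD}P_Nv\|_{V^2(I)},
\]
and put $Y=1+E+S$. This is a continuous function of $T$, because $e^{itD}v$ is Lipschitz in $L^2$. Subdividing an arbitrary interval $I\subset[0,T]$ and using \eqref{V2}, we get
\begin{equation}\label{Xb}
\|1_IP_Nv\|_{X^b}\lec(1+|I|N^{10\sigma})|I|^{\frac12-b}N^\sigma Y .
\end{equation}
In particular $\|1_IP_{\le N}v\|_{X^{0.49}}\lec T^{0.01}N^{11\sigma}Y$. Since $55\sigma<0.01$, the bounds of Lemma \ref{lem:adm} can be summed over $N$. Every admissible form evaluated at $1_Iv$ is therefore $O(T^{0.01}Y^5)$, and
\begin{equation}\label{O}
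\|1_I\mathcal O\|_{X^{-0.49}}\lec T^{0.01}Y^4 .
\end{equation}

\medskip
\underline{Estimate of $S$}. Let $|I|\le N^{-10\sigma}$ and $t_0=\inf I$. By \eqref{str} and \eqref{Xb},
\begin{equation}\label{D}
\|1_IP_N\mathcal D\|_{X^{-0.4}}\lec(|I|^{0.1}N^\sigma Y)^3\le T^{0.1}N^\sigma Y^3 .
\end{equation}
Put $y=e^{itD}P_Nv$ and
\[
y_0(t)=y(t_0)-i\int_{t_0}^te^{it'D}P_N(\mathcal B+\mathcal D+\mathcal O)\,dt' .
\]
Then \eqref{V2}, \eqref{O} and \eqref{D} give $N^s\|y_0\|_{V^2(I)}\lec E+T^{0.01}Y^4$. It remains to handle the first term on the right of \eqref{dec}, which involves the possibly huge quantity $M$. This term vanishes in cases (E1) and (E3)(a).

In case (E3)(c) we have $\dot M=2\Im\int\tilde P(\bar v)\bar v\,dx$. The constant term of $\tilde P$ contributes $O(E)$, and the other terms give admissible forms. Hence $|2\ga M(t)-\la|\lec Y^5$, and $N^s\|y-y_0\|_{V^2(I)}\lec TY^6$.

In case (E3)(b) put $H(t)=\int_{t_0}^tM\,dt'$. Solving $\dot y=-2i\ga My+\dot y_0$, we find
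\[
y(t)=y_0(t)-2i\ga\int_0^\infty e^{-2i\ga h}\,1_{\{H(t)\ge h\}}\,y_0(t_h(t))\,dh,
\]
where $t_h(t)$ is the first time at which $H$ equals $H(t)-h$. For each $h$ the function $t_h$ is non-decreasing. So $1_{\{H\ge h\}}\,y_0\circ t_h$ has $V^2$ norm $\lec\|y_0\|_{V^2(I)}$. Since $\Im\ga<0$, the kernel $e^{-2i\ga h}$ is integrable, and $\|y\|_{V^2(I)}\lec\|y_0\|_{V^2(I)}$.

In all cases we obtain
\begin{equation}\label{S}
S\lec E+T^{0.01}Y^6 .
\end{equation}

\medskip
\underline{Estimate of $E$}. Let $m$ denote both $\LR\xi^s$ and the corresponding Fourier multiplier. Then
\[
\frac d{dt}\|v\|_{H^s}^2=2\Im\LR{\ga|v|^2v+G(v),m^2v}_{L^2}.
\]
The term $G(v)$ is the sum of $\mathcal B$ and terms giving admissible forms. Its contribution to the time integral is $O(T^{0.01}Y^5)$. Next,
\[
\LR{|v|^2v,m^2v}_{L^2}=\int|v|^2|mv|^2\,dx+\mathcal Q,
\]
where $\mathcal Q$ is the form in $(v,\bar v,v,\bar v)$ with multiplier $m(\xi_4)(m(\xi_4)-m(\xi_1))$. On $\T$, the terms of $\mathcal Q$ with $\xi_1=\xi_4$ vanish. Those with $\xi_3=\xi_4$ add up to
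\[
\frac12\sum_{\xi,\eta}(m(\xi)-m(\eta))^2|\hat v(\xi)|^2|\hat v(\eta)|^2\ge0 .
\]
Since $\Im\ga\le0$, this sum and $\int|v|^2|mv|^2\,dx$ can be dropped in an upper bound.

In the rest of $\mathcal Q$, the region $\operatorname{diam}>\xi_{\max}^{1/2}$ is admissible. In the complementary region, with $\xi_{\max}\sim N$, the multiplier is $O(N^{-1/2})$ by the mean value theorem. By \eqref{str} and \eqref{Xb}, this region contributes at most
\[
C\sum_NN^{-1/2}(T^{0.1}N^{11\sigma}Y)^4\lec T^{0.4}Y^4 .
\]
Thus
\begin{equation}\label{E}
E^2\le\|v(0)\|_{H^s}^2+CT^{0.01}Y^5 .
\end{equation}

Let $\|\phi\|_{H^s}\le R$. By \eqref{S} and \eqref{E},
\[
Y\le C(1+R)+CT^{0.005}Y^6,
\]
and $Y\le C(1+R)$ at $T=0$. By continuity, $Y\le2C(1+R)$ up to a time depending only on $R$, $s$ and $F$. This is AB$_s$, and the proof of Theorem \ref{thm:class} is complete. \qed

\end{document}
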